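\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,esint,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\theta}{\vartheta}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[Fractional variation on general open sets]{Fractional variation on general open sets: asymptotics and comparison with the fractional perimeter}
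\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fractional gradient, fractional variation, fractional perimeter, Gamma-convergence, relaxation}

\begin{abstract}
Comi and Stefani proved that, on bounded Lipschitz sets, the distributional fractional $\alpha$-variation $\Gamma$-converges to De Giorgi's variation as $\alpha\to1^-$, both for functions and for sets. For functions, we determine the $\Gamma$-limit on every open set. For sets, we determine it on a class of bounded open sets which includes all John domains and all sets with boundary of Hausdorff dimension $n-1$. Within this class, the limit is the perimeter exactly when $C^\infty(\R^n)$ is dense in $W^{1,1}(\Omega)$. We also prove that $|D^\alpha\chi_E|(\R^n)$ is comparable to $(1-\alpha)[\chi_E]_{W^{\alpha,1}(\R^n)}$, uniformly as $\alpha\to1^-$. Hence the distributional and the Gagliardo fractional perimeters are finite on the same sets, which answers a question of Comi and Stefani.
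\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The fractional variation}

Let $n\ge1$ and $\alpha\in(0,1)$, and set
\[
K(z):=\frac{z}{|z|^{n+\alpha+1}},
\qquad
\mu_{n,\alpha}:=2^\alpha\pi^{-\frac n2}\,\frac{\Gamma\left(\frac{n+\alpha+1}2\right)}{\Gamma\left(\frac{1-\alpha}2\right)}.
\]
The \emph{fractional gradient} and the \emph{fractional divergence} act on test functions and test fields by
\begin{align*}
\nabla^\alpha f(x)&:=\mu_{n,\alpha}\int_{\R^n}K(y-x)\,(f(y)-f(x))\,dy,\\
\div^\alpha\phi(x)&:=\mu_{n,\alpha}\int_{\R^n}K(y-x)\cdot(\phi(y)-\phi(x))\,dy.
\end{align*}
Following~\cite{CS19}, the \emph{fractional $\alpha$-variation} of $f\in L^1(\R^n)\cup L^\infty(\R^n)$ in an open set $\Omega\subset\R^n$ is
\[
|D^\alpha f|(\Omega):=\sup\left\{\int_{\R^n}f\div^\alpha\phi\,dx:\phi\in C^\infty_c(\Omega;\R^n),\ |\phi|\le1\right\}.
\]
The space $BV^\alpha(\R^n)$ consists of the functions $f\in L^1(\R^n)$ with $|D^\alpha f|(\R^n)<+\infty$. For $\alpha=1$ these symbols denote the classical objects.

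For a measurable set $E$, the \emph{distributional fractional perimeter} $|D^\alpha\chi_E|(\Omega)$ is to be compared with the usual \emph{fractional perimeter}
\[
P_\alpha(E;\Omega):=\iint_{\R^{2n}\setminus(\Omega^c\times\Omega^c)}\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+\alpha}}\,dx\,dy,
\qquad P_\alpha(E):=P_\alpha(E;\R^n).
\]
By~\cite[Proposition~4.8]{CS19}, if $P_\alpha(E;\Omega)<+\infty$, then $D^\alpha\chi_E=\nabla^\alpha\chi_E\,\mathscr L^n$ in $\Omega$ and
\begin{equation}\label{eq:upper}
|D^\alpha\chi_E|(\Omega)\le\mu_{n,\alpha}P_\alpha(E;\Omega).
\end{equation}

\subsection{Asymptotics and $\Gamma$-convergence on Lipschitz sets}

The $\Gamma$-limit of $(1-\alpha)P_\alpha(\,\cdot\,;\Omega)$ as $\alpha\to1^-$ was found in~\cite{ADPM11}. Its distributional counterpart is due to Comi and Stefani~\cite[Theorems~4.16 and~4.17]{CS23}: if $\Omega$ is bounded and has Lipschitz boundary, then
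\begin{align}
\Gamma(L^1_\loc)\text{-}\lim_{\alpha\to1^-}|D^\alpha\chi_E|(\Omega)&=P(E;\Omega)
&&\text{for all measurable $E\subset\R^n$},\label{eq:CSsets}\\
\Gamma(L^1)\text{-}\lim_{\alpha\to1^-}|D^\alpha f|(\Omega)&=|Df|(\Omega)
&&\text{for all $f\in BV(\R^n)$}.\label{eq:CSfun}
\end{align}
In~\eqref{eq:CSsets}, and whenever we write $\Gamma(L^1_\loc)$, the competitors are characteristic functions. The limit~\eqref{eq:CSfun} holds for $\Omega=\R^n$ as well. In~\cite[Section~5]{CS23} it is extended to $\beta\to\alpha^-$, for $f\in BV^\alpha(\R^n)$, when $\Omega=\R^n$ or when $\Omega$ is bounded and $|D^\alpha f|(\partial\Omega)=0$.

Almi, Caponi, Friedrich and Solombrino~\cite{ACFS25} generalized~\eqref{eq:CSsets} to heterogeneous energies on partitions and proved equi-coercivity. The approximation theorem behind the upper bound in~\eqref{eq:CSsets} was extended in~\cite{CCLPS26} to sets $E$ of finite perimeter in $\R^n$ and to containers $\Omega$ of finite perimeter with $\mathscr H^{n-1}(\partial\Omega\setminus\partial^*\Omega)=0$. For Gagliardo-type energies, Li and Wang~\cite{LW26} obtained $\Gamma$-convergence on arbitrary open sets, after restricting the interactions to balls contained in~$\Omega$. The fractional variation, by contrast, always depends on the values taken across $\partial\Omega$.

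\subsection{$\Gamma$-convergence on general open sets}

Our first aim is to understand what becomes of~\eqref{eq:CSsets} and~\eqref{eq:CSfun} without the Lipschitz assumption. For a bounded open set $\Omega$ and $f\in L^1_\loc(\R^n)$, let
\[
\overline V(f;\Omega):=\inf\left\{\liminf_{k\to+\infty}\int_\Omega|\nabla u_k|\,dx:u_k\in C^\infty(\R^n),\ u_k\to f\text{ in }L^1_\loc(\R^n)\right\}
\]
and $\overline P(E;\Omega):=\overline V(\chi_E;\Omega)$. Relaxations of this type are studied in~\cite{BBF99}. We also set $d(y):=\dist(y,\Omega^c)$ and
\[
\partial_0\Omega:=\left\{x\in\partial\Omega:\lim_{y\to x}\frac{d(y)}{|y-x|}=0\right\}.
\]
Thus a boundary point lies outside $\partial_0\Omega$ as soon as an interior corkscrew condition holds at that point along one sequence of scales.

\begin{theorem}[$\Gamma$-limit of perimeters]\label{thm:sets}
Let $\Omega\subset\R^n$ be a bounded open set.
\begin{enumerate}[(i)]
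\item For every measurable $E$, we have $\Gamma(L^1_\loc)\text{-}\limsup_{\alpha\to1^-}|D^\alpha\chi_E|(\Omega)\le\overline P(E;\Omega)$.
\item If $\dim_{\mathscr H}\partial_0\Omega\le n-1$, then, for every measurable $E$,
\[
\Gamma(L^1_\loc)\text{-}\lim_{\alpha\to1^-}|D^\alpha\chi_E|(\Omega)=\overline P(E;\Omega).
\]
\item If $|\partial\Omega|=0$ and $C^\infty(\R^n)$ is dense in $W^{1,1}(\Omega)$, then~\eqref{eq:CSsets} holds. Conversely, if $\dim_{\mathscr H}\partial_0\Omega\le n-1$ and~\eqref{eq:CSsets} holds, then $C^\infty(\R^n)$ is dense in $W^{1,1}(\Omega)$.
\end{enumerate}
\end{theorem}

The assumption in~(ii) is met whenever $\dim_{\mathscr H}\partial\Omega\le n-1$, so arbitrary cusps and cracks are allowed. It is also met by every John domain and every set with interior corkscrews, whatever the dimension of the boundary, since then $\partial_0\Omega=\varnothing$. It implies $|\partial\Omega|=0$, because no point of $\partial\Omega\setminus\partial_0\Omega$ is a density point of~$\partial\Omega$. So, in this class, (iii) characterizes the validity of~\eqref{eq:CSsets}.

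By~(iii), the limit~\eqref{eq:CSsets} holds on all bounded open sets with continuous boundary~\cite[Theorem~3.22]{AF03}, and on all planar Jordan domains with negligible boundary~\cite{KZ16}. It fails on a slit ball~$\Omega$. Indeed, $\overline P(E;\Omega)$ does not change when a closed null set is removed from~$\Omega$, so the limit there is the perimeter in the whole ball.

For functions, no assumption on $\Omega$ is needed. Let $\cW:=\bigcup_{\eta\in(0,1)}W^{\eta,1}(\R^n)$ and, for $\alpha\in(0,1]$ and $f\in L^1(\R^n)$, let
\[
\cV^\alpha(f;\Omega):=\inf\left\{\liminf_{k\to+\infty}|D^\alpha u_k|(\Omega):u_k\in\cW,\ u_k\to f\text{ in }L^1(\R^n)\right\}.
\]

\begin{theorem}[$\Gamma$-limit of variations]\label{thm:fun}
Let $\Omega\subset\R^n$ be any open set and let $\alpha\in(0,1]$. For every $f\in L^1(\R^n)$,
\begin{equation}\label{eq:fun}
\Gamma(L^1)\text{-}\lim_{\beta\to\alpha^-}|D^\beta f|(\Omega)=\cV^\alpha(f;\Omega).
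\end{equation}
Moreover, the following hold.
\begin{enumerate}[(i)]
\item $\cV^\alpha(f;\Omega)=|D^\alpha f|(\Omega)$ for all $f\in\cW$, and in particular for all $f\in BV^\alpha(\R^n)$.
\item $\cV^1(f;\Omega)=|Df|(\Omega)$ for all $f\in L^1(\R^n)$, provided that for each $R>0$ there are $C,\eta>0$ with $|\{x\in\Omega\cap B_R:d(x)\le t\}|\le Ct^\eta$ for all $t\in(0,1)$.
\item There are a bounded open set $\Omega\subset\R^2$ with $|\partial\Omega|=0$ and a set $E\subset\Omega$ such that $|D\chi_E|(\Omega)=0$ and $\cV^1(\chi_E;\Omega)\ge1$.
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:CSfun} and its version for $\beta\to\alpha^-$ hold on every open set. On the slit ball, the $\Gamma$-limit for sets is therefore not the restriction of the $\Gamma$-limit for functions: a function can jump across the slit at no cost, while a set cannot.

\subsection{Comparison between the two fractional perimeters}

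The inclusion $W^{\alpha,1}(\R^n)\subset BV^\alpha(\R^n)$ is strict, and the fractional variation of a function may have a singular part~\cite{CS19}. Comi and Stefani asked in~\cite[Section~1.1]{CS24} whether a \emph{set} can have $|D^\alpha\chi_E|(\Omega)<+\infty$ and $P_\alpha(E;\Omega)=+\infty$; see~\cite{CS24,S25} for the known fine properties of sets with finite fractional variation. We show that~\eqref{eq:upper} can be reversed, with the correct dependence on $\alpha$ as $\alpha\to1^-$.

\begin{theorem}[Equivalence of the fractional perimeters]\label{thm:comp}
For each $\alpha_0\in(0,1)$ there is $c=c(n,\alpha_0)>0$ such that
\begin{equation}\label{eq:comp}
c\,(1-\alpha)P_\alpha(E)\le|D^\alpha\chi_E|(\R^n)\le\mu_{n,\alpha}P_\alpha(E)
\end{equation}
for all $\alpha\in[\alpha_0,1)$ and all measurable $E\subset\R^n$. Moreover, if $\Omega$ is open and $|D^\alpha\chi_E|(\Omega)<+\infty$, then $P_\alpha(E;A)<+\infty$ for all open sets $A\Subset\Omega$, and $D^\alpha\chi_E=\nabla^\alpha\chi_E\,\mathscr L^n$ in~$\Omega$. If $\Omega$ is bounded with Lipschitz boundary, then
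\begin{equation}\label{eq:complip}
c\,(1-\alpha)P_\alpha(E;\Omega)\le|D^\alpha\chi_E|(\Omega)+C(\Omega,\alpha_0).
\end{equation}
\end{theorem}

Since $\mu_{n,\alpha}$ is comparable to $1-\alpha$, the functionals of~\cite{ADPM11} and of~\cite{CS23} are uniformly equivalent on $\R^n$ before any limit is taken.

Theorems~\ref{thm:sets}(ii) and~\ref{thm:comp} come from the same observation. The mean value formula for $(-\Delta)^{\frac{1+\alpha}2}$ writes $f-S*f$, with $S$ a probability density, in terms of the restriction of $D^\alpha f$ to a ball. When $f=\chi_E$, no cancellation occurs in the integral defining $f-S*f$. As a result, $|D^\alpha\chi_E|$ on a single ball controls the shape of $E$ in the whole space.

Two points are left open. We do not know whether the assumption on $\partial_0\Omega$ can be removed from Theorem~\ref{thm:sets}(ii). We also do not determine the best constant in~\eqref{eq:comp}, nor its behavior as $\alpha\to0^+$.

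\subsection{Organization of the paper}

Section~\ref{sec:prel} fixes the notation and relates variations of different orders. Section~\ref{sec:est} contains the mean value formula and its consequences for sets. Theorems~\ref{thm:comp}, \ref{thm:sets} and~\ref{thm:fun} are proved in Sections~\ref{sec:comp}, \ref{sec:sets} and~\ref{sec:fun} respectively.

\section{Preliminaries}\label{sec:prel}

\subsection{General notation}

We write $B_r(x)$ or $B(x,r)$ for open balls, $B_r=B_r(0)$, and $\Lambda B$ for the ball concentric with $B$ and $\Lambda$ times as large. For $A\subset\R^n$ we set $A_r:=\{x:\dist(x,A)<r\}$. A number is \emph{dyadic} if it is an integer power of~$2$. We abbreviate $\mu=\mu_{n,\alpha}$. For the standard theory of $BV$ functions we refer to~\cite{AFP00}.

Fix a radial probability density $\sigma\in C^\infty_c(B_{1/2})$ and, for $j\in\Z$, set
\[
\sigma_j(x):=2^{jn}\sigma(2^jx),
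\qquad
\rho_j:=\sigma_j*\sigma_{j+1}*\sigma_{j+2}*\cdots.
\]
Then $\rho_j(x)=2^{jn}\rho_0(2^jx)$ is a smooth mollifier supported in $\overline B_{2^{-j}}$, and $\rho_j=\sigma_j*\rho_{j+1}$.

\subsection{Basic properties of $\nabla^\alpha$}

We use the following facts from~\cite{CS19,CS23}. The ratio $\mu_{n,\alpha}/(1-\alpha)$ lies between two positive dimensional constants, and it tends to $1/|B_1|$ as $\alpha\to1^-$. On test functions, $\nabla^\alpha=I_{1-\alpha}\nabla$, where $I_\eps$ is the convolution with the Riesz kernel
\[
k_\eps(x):=\frac{\mu_{n,1-\eps}}{n-\eps}\,|x|^{\eps-n}.
\]
Hence $\nabla^\alpha$ has symbol $i\xi|\xi|^{\alpha-1}$, and $-\div\nabla^\alpha=(-\Delta)^{\frac{1+\alpha}2}$.

For $f\in L^1(\R^n)\cup L^\infty(\R^n)$, let $D^\alpha f$ be the distribution $\phi\mapsto-\int f\div^\alpha\phi\,dx$. Then $|D^\alpha f|(\Omega)$ is its total variation in~$\Omega$. This quantity is lower semicontinuous under $L^1$ convergence and under bounded $L^1_\loc$ convergence. Moreover, $\phi*D^\alpha f=(\nabla^\alpha\phi)*f$ for $\phi\in C_c^\infty(\R^n)$. For $\alpha\in[\alpha_0,1)$, the formulas for $\nabla^\alpha$ give
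\begin{equation}\label{eq:rho}
|\nabla^\alpha\rho_0(z)|\le C(n,\alpha_0)\,(1+|z|)^{-n-\alpha},
\qquad
\nabla^\alpha\rho_j(z)=\mu\int_{\R^n}K(y-z)\rho_j(y)\,dy\quad\text{if }|z|>2^{-j}.
\end{equation}

Finally, $\cW$ is the set of all $u\in L^1(\R^n)$ such that $\|u(\cdot+h)-u\|_{L^1}\le C|h|^\eta$ for some $C>0$ and $\eta\in(0,1]$. It contains $BV^\alpha(\R^n)$ for all $\alpha\in(0,1]$, see~\cite[Theorem~3.32]{CS19}.

\subsection{Change of order through Bessel potentials}

Passing from one order of the gradient to another by means of Riesz potentials is a well-known device, see~\cite[Lemma~3.28]{CS19}, \cite[Lemma~3.11]{CS23} and~\cite{KS22,Sch22,ACFS25}. To remain in $L^1$, we use the Bessel kernel instead. If $H_t$ is the heat kernel and $\eps\in(0,1)$, it is given by
\[
J_\eps:=\frac1{\Gamma(\eps/2)}\int_0^{+\infty}t^{\frac\eps2-1}e^{-t}H_t\,dt,
\qquad
\widehat J_\eps(\xi)=(1+|\xi|^2)^{-\frac\eps2}.
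\]
The kernels $J_\eps$ are probability densities which concentrate at the origin as $\eps\to0^+$. From $\|H_t(\cdot+h)-H_t\|_{L^1}\le C\min\{1,|h|t^{-1/2}\}$ we get
\begin{equation}\label{eq:Jholder}
\|J_\eps(\cdot+h)-J_\eps\|_{L^1}\le C(n,\eps)\,|h|^\eps.
\end{equation}

\begin{lemma}[Change of order]\label{lem:bessel}
Let $\alpha\in(0,1]$ and $0<\eps\le\alpha/2$.
\begin{enumerate}[(i)]
\item There is $N_\eps\in L^1(\R^n;\R^n)$, with $\|N_\eps\|_{L^1}\le C(n,\alpha)\,\eps$, such that
\[
D^{\alpha-\eps}f=D^\alpha(J_\eps*f)+N_\eps*f\qquad\text{for all }f\in L^1(\R^n)\cup L^\infty(\R^n).
\]
\item If $u\in\cW$, then for all small $\eps$ there is $f_\eps\in L^1(\R^n)$ with $J_\eps*f_\eps=u$, and $f_\eps\to u$ in $L^1(\R^n)$ as $\eps\to0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), set
\[
N_\eps:=\frac1{\Gamma(\eps/2)}\int_0^{+\infty}t^{\frac\eps2-1}(1-e^{-t})\,\nabla^\alpha H_t\,dt.
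\]
The bound on $N_\eps$ follows from $\|\nabla^\alpha H_t\|_{L^1}=Ct^{-\alpha/2}$. Since $\widehat N_\eps=i\xi|\xi|^{\alpha-1}(|\xi|^{-\eps}-\widehat J_\eps)$, we have $\nabla^{\alpha-\eps}\phi=J_\eps*\nabla^\alpha\phi+N_\eps*\phi$ for test functions~$\phi$. It remains to convolve with~$f$.

For~(ii), there is $\eta\in(0,1]$ with $\|u-H_t*u\|_{L^1}\le Ct^{\eta/2}$. For $\eps\le\eta/2$, set
\[
f_\eps:=u+\frac{\eps}{2\,\Gamma(1-\eps/2)}\int_0^{+\infty}t^{-1-\frac\eps2}e^{-t}\,(u-H_t*u)\,dt.
\]
Then $\|f_\eps-u\|_{L^1}\le C\eps$ and $\widehat f_\eps=(1+|\xi|^2)^{\eps/2}\,\widehat u$.
\end{proof}

\section{Estimates and representation formulas for sets}\label{sec:est}

In Sections~\ref{sec:est} and~\ref{sec:comp} we fix $\alpha_0\in(0,1)$, take $\alpha\in[\alpha_0,1)$ and put $s:=\frac{1+\alpha}2$. Unless stated otherwise, the constants $C,c>0$ depend only on $n$ and~$\alpha_0$.

\subsection{A mean value formula}

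The Poisson kernel of $B_t$ and the Green function of $B_1$ for $(-\Delta)^s$, with pole at the origin, are
\begin{align*}
S_t(y)&:=\frac{\Gamma(\frac n2)\sin(\pi s)}{\pi^{\frac n2+1}}\,\frac{t^{2s}}{(|y|^2-t^2)^s\,|y|^n}\,\chi_{\{|y|>t\}},\\
\Phi(y)&:=b\,|y|^{2s-n}\int_0^{|y|^{-2}-1}\frac{\tau^{s-1}}{(1+\tau)^{n/2}}\,d\tau\;\chi_{\{|y|<1\}},
\qquad b:=\frac{\Gamma(\frac n2)}{4^s\pi^{\frac n2}\Gamma(s)^2}.
\end{align*}
The kernel $S_t$ is a probability density. With $\Phi_t:=t^{2s-n}\Phi(\cdot/t)$, every $\phi\in C^\infty_c(\R^n)$ satisfies
\begin{equation}\label{eq:green}
\phi=S_t*\phi+\Phi_t*(-\Delta)^s\phi.
\end{equation}
These classical facts can be found in~\cite{BGR61,B16}.

\begin{lemma}[Mean value formula]\label{lem:mean}
Let $\Psi:=-\nabla\Phi$ and $\Psi_t:=t^{\alpha-n}\Psi(\cdot/t)$. Then $\Psi$ is supported in $\overline B_1$,
\begin{equation}\label{eq:Psi}
\|\Psi\|_{L^1}\le C,\qquad\|\Psi(\cdot+h)-\Psi\|_{L^1}\le C|h|^{\alpha_0/2},
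\end{equation}
and $\phi-S_t*\phi=\Psi_t*\nabla^\alpha\phi$ for all $\phi\in C^\infty_c(\R^n)$, the product in the convolution being the scalar one.
\end{lemma}

\begin{proof}
The substitution $1+\tau=\zeta^2/|y|^2$ and an integration by parts give, for $0<|y|<1$,
\[
\Phi(y)=\frac bs\left((1-|y|^2)^s+n\int_{|y|}^1(\zeta^2-|y|^2)^s\,\zeta^{-n-1}\,d\zeta\right).
\]
Therefore
\[
\Psi(y)=2b\,y\left((1-|y|^2)^{s-1}+n|y|^{\alpha-1-n}\int_1^{1/|y|}(\tau^2-1)^{s-1}\tau^{-n-1}\,d\tau\right).
\]
As $s\in(\frac12,1)$, it follows that
\[
|\Psi(y)|\le C|y|^{\alpha-n}(1-|y|)^{s-1},
\qquad
|\nabla\Psi(y)|\le C|y|^{\alpha-n-1}(1-|y|)^{s-2}.
\]
Thus $\Phi\in W^{1,1}(\R^n)$ and $\|\Psi\|_{L^1}\le C$. For the translation estimate we may assume $|h|\le\frac1{10}$. We use the first bound within distance $2|h|$ of $\{0\}\cup\partial B_1$, and the second one elsewhere. This gives
\[
\|\Psi(\cdot+h)-\Psi\|_{L^1}\le C(|h|^\alpha+|h|^s)+C|h|\int_{|h|}^1(r^{\alpha-2}+r^{s-2})\,dr\le C|h|^{\alpha_0/2}.
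\]
The last assertion follows from~\eqref{eq:green} and $(-\Delta)^s=-\div\nabla^\alpha$.
\end{proof}

\subsection{Local estimates for characteristic functions}

Given a measurable set $E$, we let
\begin{gather*}
g_j:=\rho_j*D^\alpha\chi_E=(\nabla^\alpha\rho_j)*\chi_E,\\
e_t(x):=\int_{\R^n}|\chi_E(x+y)-\chi_E(x)|\,S_t(y)\,dy,
\qquad
\theta_r(x):=\fint_{B_r(x)}|\chi_E(y)-\chi_E(x)|\,dy.
\end{gather*}

\begin{lemma}\label{lem:local}
Let $A\subset\R^n$ be bounded and measurable, let $r,t>0$, and let $k\in\Z$ satisfy $2^{-k}\le t$. Then
\begin{align}
\int_Ae_t\,dx&\le Ct^\alpha\,|D^\alpha\chi_E|(A_{2t}),\label{eq:loc1}\\
\int_Ae_t\,dx&\le Ct^\alpha\sum_{j\ge k}2^{-(j-k)\alpha_0/2}\int_{A_{2t}}|g_j|\,dx,\label{eq:loc2}\\
\int_A\theta_r\,dx&\le\frac Cr\int_r^{4r}\int_{A_r}e_t\,dx\,dt.\label{eq:loc3}
\end{align}
\end{lemma}

\begin{proof}
For fixed $x$, the function $y\mapsto\chi_E(x+y)-\chi_E(x)$ does not change sign. Hence $e_t=|\chi_E-S_t*\chi_E|$. We apply Lemma~\ref{lem:mean} to $\phi=\rho_l$, convolve with $\chi_E$ and let $l\to+\infty$, obtaining
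\[
\int_Ae_t\,dx=\lim_{l\to+\infty}\int_A|\Psi_t*g_l|\,dx.
\]
This gives~\eqref{eq:loc1}. Since $g_j=\sigma_j*g_{j+1}$, we can also write
\[
\Psi_t*g_l=\Psi_t*g_k+\sum_{j=k}^{l-1}(\Psi_t-\sigma_j*\Psi_t)*g_{j+1}.
\]
All these kernels are supported in $B_{2t}$, and $\|\Psi_t-\sigma_j*\Psi_t\|_{L^1}\le Ct^\alpha(2^{-j}/t)^{\alpha_0/2}$ by~\eqref{eq:Psi}. Thus~\eqref{eq:loc2} follows.

To prove~\eqref{eq:loc3}, observe that for $2r\le|z|\le4r$ we have
\[
\frac1r\int_r^{4r}S_t(z)\,dt\ge c\,r^{s-n-1}\sin(\pi s)\int_r^{|z|}\frac{dt}{(|z|-t)^s}\ge c\,r^{-n}\,\frac{\sin(\pi s)}{1-s}\ge c\,r^{-n}.
\]
If $|x-y|<r$, then every point of the annulus $\{\frac52r\le|z-\frac{x+y}2|\le\frac72r\}$ is at distance between $2r$ and $4r$ from both $x$ and~$y$. Averaging the triangle inequality over this annulus, we find
\[
|\chi_E(x)-\chi_E(y)|\le\frac Cr\int_r^{4r}\big(e_t(x)+e_t(y)\big)\,dt.
\]
We conclude by averaging over $y\in B_r(x)$ and integrating over $x\in A$.
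\end{proof}

\subsection{One ball controls the whole set}

We measure how far $E$ is from being trivial by
\[
\Theta(E):=\min\left\{\int_E\frac{dy}{(1+|y|)^{n+1+\alpha}},\ \int_{\R^n\setminus E}\frac{dy}{(1+|y|)^{n+1+\alpha}}\right\}.
\]
In the next statement the constants may depend on~$\alpha$.

\begin{proposition}\label{prop:ball}
For every measurable set $E$ we have
\begin{equation}\label{eq:theta}
\Theta(E)\le C(n,\alpha)\,|D^\alpha\chi_E|(B_1).
\end{equation}
Moreover, if $v\in L^1_\loc(\R^n)$ satisfies $Dv=D^\alpha\chi_E$, then, for every ball $B$ of radius $r$ and every $\Lambda\ge1$,
\begin{equation}\label{eq:poinc}
\min_{a\in\R}\int_{\Lambda B}|v-a|\,dx\le C(n,\alpha,\Lambda)\,r\,|Dv|(B).
\end{equation}
\end{proposition}

\begin{proof}
We prove the two inequalities in turn.

\smallskip
\textit{Proof of~\eqref{eq:theta}}. Passing to the complement if necessary, we may assume that $A:=B_{1/2}\setminus E$ fills at least half of $B_{1/2}$. Take $t=\frac18$. For every $y\in\R^n$ we have $|A\setminus B_t(y)|\ge\frac14|B_{1/2}|$, and so
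\[
\int_AS_t(y-x)\,dx\ge c(n,\alpha)\,(1+|y|)^{-n-1-\alpha}.
\]
Integrating over $y\in E$ gives $\int_Ae_t\,dx\ge c(n,\alpha)\,\Theta(E)$, and we apply~\eqref{eq:loc1}.

\smallskip
\textit{Proof of~\eqref{eq:poinc}}. By scaling, let $B=B_1$. We may assume that the minimum defining $\Theta(E)$ is attained by~$E$. Write $v=v_1+v_2$, where $v_1:=I_{1-\alpha}\chi_{E\cap B_{2\Lambda}}$. Then $\|v_1\|_{L^1(B_\Lambda)}\le C\Theta(E)$, while in $B_\Lambda$
\[
\nabla v_2(x)=\mu\int_{E\setminus B_{2\Lambda}}K(y-x)\,dy,
\qquad\text{so that}\qquad|\nabla^2v_2|\le C\Theta(E).
\]
For a fixed $\phi\in C^\infty_c(B_1)$ with unit integral,
\[
\left|\int\phi\,\nabla v_2\,dx\right|=\left|\int\phi\,dDv+\int v_1\nabla\phi\,dx\right|\le C\big(|Dv|(B_1)+\Theta(E)\big).
\]
Hence $|\nabla v_2|\le C(|Dv|(B_1)+\Theta(E))$ throughout $B_\Lambda$. Now~\eqref{eq:poinc} follows from~\eqref{eq:theta}.
\end{proof}

\section{Comparison between the two fractional perimeters}\label{sec:comp}

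The idea is the following. Consider a ball in which both $E$ and its complement have substantial measure. We show that either a definite amount of $D^\alpha\chi_E$ is lost by cancellation when mollifying at the scale of the ball, or the absolutely continuous part of $D^\alpha\chi_E$ is large on a definite portion of the ball. Both effects can be summed over all scales.

\subsection{The cancellation defect}

Assume that $|D^\alpha\chi_E|(\R^n)<+\infty$, and let $G$ be the density of the absolutely continuous part of $D^\alpha\chi_E$. Then $g_j\to G$ a.e.\ as $j\to+\infty$. We define
\[
d_j:=\sigma_j*|g_{j+1}|-|g_j|\ge0.
\]
Since $\int d_j\,dx=\|g_{j+1}\|_{L^1}-\|g_j\|_{L^1}$, we have
\begin{equation}\label{eq:budget}
\sum_{j\in\Z}\int_{\R^n}d_j\,dx\le|D^\alpha\chi_E|(\R^n),
\qquad
\int_{\R^n}|G|\,dx\le|D^\alpha\chi_E|(\R^n).
\end{equation}
Set $\kappa:=\alpha_0^2/(12n)$ and
\begin{align*}
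\cM(x,k)&:=2^{k(n-\alpha)}\int_{B(x,25\cdot2^{-k})}|g_k|\,dy,\\
\cD(x,k)&:=2^{k(n-\alpha)}\sum_{j\ge k}2^{-\kappa(j-k)}\int_{B(x,25\cdot2^{-k})}d_j\,dy.
\end{align*}
These are the quantities $\cM(0,0)$ and $\cD(0,0)$ for the set $2^k(E-x)$, whose density is $2^{-k\alpha}G(x+2^{-k}\,\cdot\,)$. Iterating the inequality
\[
\int_{B_r}|g_l|\,dx\le\int_{B_{r+2^{-l}}}(|g_{l-1}|+d_{l-1})\,dx,
\]
we obtain
\begin{equation}\label{eq:growth}
\int_{B_{24}}|g_l|\,dx\le2^{\kappa l}\big(\cM(0,0)+\cD(0,0)\big)\qquad\text{for all }l\ge0.
\end{equation}

\begin{lemma}[Balls with small mass]\label{lem:key}
There are $\lambda_0,c_1>0$, depending only on $n$ and $\alpha_0$, with the following property. If $\cM(0,0)+\cD(0,0)\le\lambda_0$, then
\[
\cD(0,0)\ge c_1\Theta(E)
\qquad\text{or}\qquad
|\{x\in B_1:|G(x)|\ge c_1\mu\,\Theta(E)\}|\ge c_1.
\]
\end{lemma}

\begin{proof}
Write $\cM=\cM(0,0)$, $\cD=\cD(0,0)$ and $\lambda:=\cM+\cD$. If $\lambda=0$, then $\Theta(E)=0$ by~\eqref{eq:growth} and~\eqref{eq:theta}, so we assume $\lambda>0$. Passing to the complement, we also assume $|E\cap B_{1/2}|\le\frac12|B_{1/2}|$. We will choose a large constant $L$ and then a small constant~$\lambda_0$. The constants $C,c$ depend on neither of them.

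\smallskip
\textit{Step~1: good points}. Let $t\in(0,8]$, and let $k$ be the least non-negative integer with $2^{-k}\le t$, so that $2^k\le8/t$. Since $\kappa\le\alpha_0/4$, estimates~\eqref{eq:loc2} and~\eqref{eq:growth} give $\int_{B_5}e_t\,dx\le C\lambda t^{\alpha-\kappa}$. By~\eqref{eq:loc3},
\[
\int_{B_3}\theta_r\,dx\le C\lambda r^{\alpha-\kappa}\qquad\text{for all }r\in(0,2].
\]
Let $\gamma:=\alpha-2\kappa\ge\alpha_0/2$, and let $M$ be the Hardy--Littlewood maximal operator. Denote by $Y$ the set of points $x\in B_1$ such that
\[
\theta_r(x)+M(\theta_r\chi_{B_3})(x)\le L\lambda r^\gamma\qquad\text{for all dyadic }r\le2.
\]
The weak $(1,1)$ inequality, summed over the dyadic radii, yields
\begin{equation}\label{eq:bad}
|B_1\setminus Y|\le\frac CL\sum_{r\le2\text{ dyadic}}r^\kappa\le\frac CL.
\end{equation}

\smallskip
\textit{Step~2: superlinear decay at good points}. Let $x\in Y$ and let $r\le1$ be dyadic. Let $\tau$ be the least dyadic number with $|B_\tau|\ge2L\lambda(2r)^\gamma|B_{2r}|$. Then $\tau\le Cr(L\lambda r^\gamma)^{1/n}$, and so $\tau\le r$ if $L\lambda_0$ is small.

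The set $\{z\in B_{2r}(x):\chi_E(z)\ne\chi_E(x)\}$ has measure $\theta_{2r}(x)|B_{2r}|\le\frac12|B_\tau|$. Consequently $\theta_\tau(y)\ge\frac12$ at every $y\in B_r(x)$ with $\chi_E(y)\ne\chi_E(x)$. It follows that
\[
\theta_r(x)\le2\fint_{B_r(x)}\theta_\tau\,dy\le2L\lambda\tau^\gamma\le C(L\lambda)^{1+\frac\gamma n}\,r^{\gamma+\frac{\gamma^2}n}\le C(L\lambda)^{1+\kappa}\,r^{\alpha+\kappa},
\]
where we used $\gamma^2/n\ge3\kappa$. Summing over $r$, we get
\begin{equation}\label{eq:q}
\int_{B_1(x)}\frac{|\chi_E(y)-\chi_E(x)|}{|y-x|^{n+\alpha}}\,dy\le q:=C(L\lambda)^{1+\kappa}\qquad\text{for all }x\in Y.
\end{equation}

We take $L$ so large that $Y\cap B_{1/2}\ne\varnothing$, and $\lambda_0$ so small that $q<\frac12|B_{1/2}|$. If $x\in Y\cap B_{1/2}$, then $B_{1/2}\subset B_1(x)$, so~\eqref{eq:q} forces $x\notin E$. It also gives
\begin{equation}\label{eq:inner}
|E\cap B_{1/2}|\le q.
\end{equation}

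\smallskip
\textit{Step~3: the field generated by the outer part of $E$}. For $x\in B_{1/2}$, let
\[
F(x):=\int_{E\setminus B_{1/2}}K(y-x)\,dy,
\qquad
T:=\int_{E\setminus B_{1/2}}\frac{dy}{(1+|y|)^{n+1+\alpha}}.
\]
By~\eqref{eq:rho}, we have $|\nabla^\alpha\rho_j(x-y)|\le C|x-y|^{-n-\alpha}$, and $\nabla^\alpha\rho_j(x-y)\to\mu K(y-x)$ as $j\to+\infty$ for $y\ne x$. Thanks to~\eqref{eq:q}, dominated convergence gives $g_j(x)\to\mu\int_EK(y-x)\,dy$ for all $x\in Y\cap B_{1/2}$. Hence
\begin{equation}\label{eq:GF}
|G-\mu F|\le\mu q\qquad\text{a.e.\ in }Y\cap B_{1/2}.
\end{equation}

In $B_{1/4}$ we have $|\nabla F|\le CT$ and
\[
\div F(x)=(1+\alpha)\int_{E\setminus B_{1/2}}\frac{dy}{|y-x|^{n+1+\alpha}}\ge cT.
\]
Let $a$ be the maximum of $|F|$ on $\overline B_{1/8}$. The divergence theorem gives $T\le Ca$, and hence $|\nabla F|\le Ca$ in~$B_{1/4}$. So $|F|\ge a/2$ on a ball $B^*\subset B_{1/4}$ whose radius depends only on $n$ and~$\alpha_0$. We now fix $L$ so that~\eqref{eq:bad} ensures
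\begin{equation}\label{eq:half}
|B^*\cap Y|\ge\tfrac12|B^*|.
\end{equation}

\smallskip
\textit{Step~4: conclusion}. For $x\in B_{25}$ and $y\in\R^n$, \eqref{eq:rho} implies
\[
\big|\nabla^\alpha\rho_0(x-y)-\mu K(y)\chi_{\{|y|>1/2\}}\big|\le C(1+|y|)^{-n-1-\alpha}.
\]
We integrate over $y\in E$ and use~\eqref{eq:inner}, obtaining $\cM\le C(|F(0)|+T+q)$. Therefore
\[
\lambda\le C(a+q)+\cD,\qquad q\le CL^{1+\kappa}\lambda_0^\kappa\,\lambda.
\]
If $\lambda_0$ is small enough, we deduce first that $\lambda\le C(a+\cD)$, and then that $q\le\frac18(a+\cD)$. In particular,
\[
\Theta(E)\le T+q\le C(a+\cD).
\]
If $\cD\ge a$, this is the first alternative. If $\cD<a$, then $q\le a/4$ and $\Theta(E)\le Ca$. By~\eqref{eq:GF}, we get $|G|\ge\mu a/4\ge c\mu\,\Theta(E)$ a.e.\ in $B^*\cap Y$. In view of~\eqref{eq:half}, this is the second alternative.
\end{proof}

\subsection{Balls containing both phases}

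For $k\in\Z$, let $U_k$ be the set of points $x$ such that both $E$ and $\R^n\setminus E$ meet $B(x,2^{1-k})$ in measure at least $\frac12|B_{2^{-k-1}}|$.

\begin{lemma}[Dichotomy]\label{lem:dich}
There is $\delta=\delta(n,\alpha_0)>0$ such that, for all $k\in\Z$ and $x\in U_k$,
\[
\cD(x,k)\ge\delta
\qquad\text{or}\qquad
|\{y\in B(x,2^{1-k}):|G(y)|\ge\delta\mu2^{k\alpha}\}|\ge\delta2^{-kn}.
\]
\end{lemma}

\begin{proof}
By scaling, let $x=0$ and $k=0$. Suppose that $\cD(0,0)<\delta\le1$. By~\eqref{eq:rho} we have $\cM(0,0)\le C$. Hence, for $m\ge5$, Fubini's Theorem and~\eqref{eq:growth} give
\[
\int_{B_1}\cM(z,m)\,dz\le C2^{-m\alpha}\int_{B_2}|g_m|\,dy\le C2^{-m(\alpha_0-\kappa)}.
\]
We can thus fix $m=m(n,\alpha_0)$ and find $z\in B_1$ with $\cM(z,m)\le\lambda_0/2$. Moreover, $\cD(z,m)\le2^{m(n+1)}\delta$. Since $0\in U_0$, the set $E':=2^m(E-z)$ satisfies $\Theta(E')\ge c$.

For $\delta$ small, Lemma~\ref{lem:key} therefore applies to $E'$, and its first alternative is excluded. The second one says that $|G|\ge c\mu$ on a subset of $B(z,2^{-m})\subset B_2$ of measure at least $c_12^{-mn}$. The claim follows after decreasing~$\delta$.
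\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
The upper bound in~\eqref{eq:comp} is~\eqref{eq:upper}. For the lower bound we may assume $|D^\alpha\chi_E|(\R^n)<+\infty$.

\smallskip
\textit{Step~1: reduction to the sets $U_k$}. Let $x$ be a density point of $E$ and $y$ a density point of its complement, with $|x-y|<2^{-k}$. Consider the following continuous path of balls. First inflate a ball centered at $x$ from radius $0$ to radius $2^{-k}$, then slide it to~$y$, and finally deflate it. Along the path the density of $E$ goes from $1$ to $0$, so it equals $\frac12$ on one of these balls. Hence $x$ or $y$ belongs to $\bigcup_{l\ge k}U_l$. This shows that $\int\theta_{2^{-k}}\,dx\le2\sum_{l\ge k}|U_l|$, and thus
\[
P_\alpha(E)\le C\sum_{k\in\Z}2^{k\alpha}\int_{\R^n}\theta_{2^{-k}}\,dx\le C\sum_{k\in\Z}2^{k\alpha}|U_k|.
\]

\smallskip
\textit{Step~2: summation over the scales}. Let $Z_k:=\{|G|\ge\delta\mu2^{k\alpha}\}$. By Lemma~\ref{lem:dich},
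\[
\delta\,\chi_{U_k}(x)\le\cD(x,k)+2^{kn}\,|Z_k\cap B(x,2^{1-k})|.
\]
Integrating in $x$, we obtain
\[
2^{k\alpha}|U_k|\le C\sum_{j\ge k}2^{-\kappa(j-k)}\int_{\R^n}d_j\,dx+C2^{k\alpha}|Z_k|.
\]
We sum over $k\in\Z$ and use~\eqref{eq:budget} to get
\[
P_\alpha(E)\le C\sum_{j\in\Z}\int_{\R^n}d_j\,dx+\frac C\mu\int_{\R^n}|G|\,dx\le\frac C{1-\alpha}\,|D^\alpha\chi_E|(\R^n).
\]
This proves~\eqref{eq:comp}.

\smallskip
\textit{Step~3: localization}. We use a simple form of the Leibniz rule of~\cite[Theorem~1.1]{CS24}. Let $A\Subset\Omega$ be open with finite perimeter, and let $f_j:=\rho_j*\chi_E$. Then $f_j\chi_A\in W^{\alpha,1}(\R^n)$ and
\[
\nabla^\alpha(f_j\chi_A)(x)=\chi_A(x)g_j(x)+\mu\int_{\R^n}K(y-x)f_j(y)\,(\chi_A(y)-\chi_A(x))\,dy.
\]
Letting $j\to+\infty$, lower semicontinuity gives
\[
|D^\alpha\chi_{E\cap A}|(\R^n)\le|D^\alpha\chi_E|(\Omega)+\mu P_\alpha(A).
\]
Also, $P_\alpha(E;A)\le P_\alpha(E\cap A)+P_\alpha(A)$ and $(1-\alpha)P_\alpha(A)\le C(P(A)+|A|)$. Applying~\eqref{eq:comp} to $E\cap A$, we conclude that
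\[
c\,(1-\alpha)P_\alpha(E;A)\le|D^\alpha\chi_E|(\Omega)+C(P(A)+|A|).
\]
Every compact subset of $\Omega$ lies in such a set~$A$. Hence the local finiteness of $P_\alpha$ follows, and the formula for $D^\alpha\chi_E$ follows from~\cite[Proposition~4.8]{CS19}. Finally, a bounded Lipschitz set is an increasing union of such sets $A$ with equibounded perimeters, for instance suitable superlevel sets of~$d$. Monotone convergence then gives~\eqref{eq:complip}.
\end{proof}

\section{Asymptotic behavior of the fractional perimeter as $\alpha\to1^-$}\label{sec:sets}

In this section $\Omega$ is a bounded open set. The functional $\overline V(\,\cdot\,;\Omega)$ is convex, positively $1$-homogeneous and lower semicontinuous in $L^1_\loc(\R^n)$.

\subsection{The $\Gamma$-$\limsup$ inequality}

\begin{proof}[Proof of Theorem~\ref{thm:sets}(i)]
Since $\Omega$ is bounded, we may restrict the definition of $\overline P(E;\Omega)$ to compactly supported functions. Let $u\in C^\infty_c(\R^n)$ and $\delta\in(0,\frac12)$.

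For a.e.\ $t>0$ we have $\chi_{\{u>t\}}\in BV(\R^n)$, and so $D^\alpha\chi_{\{u>t\}}=(I_{1-\alpha}D\chi_{\{u>t\}})\,\mathscr L^n$ by~\cite[Proposition~3.2]{CS23}. The classical coarea formula gives
\[
\int_0^1|D^\alpha\chi_{\{u>t\}}|(\Omega)\,dt\le\int_\Omega I_{1-\alpha}|\nabla u|\,dx.
\]
For every $R>0$, the kernels $k_{1-\alpha}\chi_{B_R}$ form an approximate identity as $\alpha\to1^-$. Hence the right-hand side tends to $\int_\Omega|\nabla u|\,dx$.

We can therefore choose $t_\alpha\in(\delta,1-\delta)$ so that the sets $E_\alpha:=\{u>t_\alpha\}$ satisfy
\[
\limsup_{\alpha\to1^-}|D^\alpha\chi_{E_\alpha}|(\Omega)\le\frac1{1-2\delta}\int_\Omega|\nabla u|\,dx,
\qquad
|\chi_{E_\alpha}-\chi_E|\le\frac{|u-\chi_E|}\delta.
\]
We apply this along an optimal sequence $(u_k)$ for $\overline P(E;\Omega)$, with $\delta=\delta_k\to0^+$ slowly enough. A diagonal argument concludes the proof.
\end{proof}

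\subsection{The $\Gamma$-$\liminf$ inequality}

The lower bound rests on the fact that the potential of a set cannot hide any variation on~$\partial\Omega$.

\begin{proposition}\label{prop:approx}
Assume that $\dim_{\mathscr H}\partial_0\Omega\le n-1$. Let $E$ be measurable and let $v$ satisfy $Dv=D^\alpha\chi_E$. Suppose that $|v(x)-v(y)|\le C|x-y|^\eps$ whenever $|x-y|\le4$, for some $C,\eps>0$. Then
\[
\overline V(v;\Omega)\le|D^\alpha\chi_E|(\Omega).
\]
\end{proposition}

\begin{proof}
We may assume $|Dv|(\Omega)<+\infty$. Here the constants may depend on $\alpha$ and~$v$. For a ball $B$ of radius $r$, set
\[
\osc(B):=\frac1r\min_{a\in\R}\int_{2B}|v-a|\,dx.
\]
Fix $\delta\in(0,1)$.

\smallskip
\textit{Step~1: covering of the boundary}. We claim that $\partial\Omega$ is covered by finitely many open balls $B^1,\dots,B^N$, with radii $1\ge r_1\ge\dots\ge r_N$, such that
\begin{equation}\label{eq:cover}
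\sum_{i=1}^N\osc(B^i)\le2\delta.
\end{equation}

For balls of radius $r\le1$ we have $\osc(B)\le Cr^{n-1+\eps}$. Since $\mathscr H^{n-1+\eps}(\partial_0\Omega)=0$, we can cover $\partial_0\Omega$ by countably many such balls with total oscillation at most~$\delta$.

The rest of $\partial\Omega$ is the union over $m\ge1$ of the sets
\[
X_m:=\left\{x\in\partial\Omega:\limsup_{y\to x}\frac{d(y)}{|y-x|}>\frac1m\right\}.
\]
Let $0<\delta_m<\frac1{5m}$. For each $x\in X_m$, pick $y$ with $|y-x|<\min\{\delta_m,m\,d(y)\}$. The ball $B':=B(y,d(y))$ has radius less than $\delta_m$, is contained in $\{0<d<2\delta_m\}$, and satisfies $x\in mB'$. By Vitali's covering lemma, there are countably many disjoint balls $B'_i$ of this kind such that the balls $5mB'_i$ cover~$X_m$. By~\eqref{eq:poinc},
\[
\sum_i\osc(5mB'_i)\le C_m\sum_i|Dv|(B'_i)\le C_m\,|Dv|(\{0<d<2\delta_m\}),
\]
with $C_m$ independent of $\delta_m$. Since $|Dv|(\Omega)<+\infty$, the right-hand side is at most $2^{-m}\delta$ for $\delta_m$ small. The claim follows from the compactness of~$\partial\Omega$.

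\smallskip
\textit{Step~2: regularization near the boundary}. We use a partition of unity in the style of Harvey and Polking~\cite{HP70}. Let $\psi_i\colon\R^n\to[0,1]$ be $r_i^{-1}$-Lipschitz, equal to $1$ on $B^i$ and to $0$ outside $2B^i$. Set
\[
\Sigma_0:=0,\qquad\Sigma_i:=\max_{j\le i}\psi_j,\qquad\phi_i:=\Sigma_i-\Sigma_{i-1}.
\]
Then $0\le\phi_i\le1$ and $\phi_i=0$ outside $2B^i$. As the radii are non-increasing, $|\nabla\phi_i|\le2/r_i$.

Let $a_i$ attain the minimum in $\osc(B^i)$, and define
\[
\tilde v:=v+\sum_{i=1}^N\phi_i\,(a_i-v)=(1-\Sigma_N)\,v+\sum_{i=1}^Na_i\phi_i.
\]
In $\Omega$ we have $D\tilde v=(1-\Sigma_N)Dv+\sum_i(a_i-v)\nabla\phi_i\,\mathscr L^n$. Hence~\eqref{eq:cover} gives
\[
\|\tilde v-v\|_{L^1(\R^n)}\le2\delta,\qquad|D\tilde v|(\Omega)\le|Dv|(\Omega)+4\delta.
\]

Since $\Sigma_N=1$ near $\partial\Omega$, the function $\tilde v$ is Lipschitz there. So $\tilde v$ has bounded variation in a neighborhood of $\overline\Omega$, and $\rho_j*\chi_\Omega\to\chi_\Omega$ at $|D\tilde v|$-a.e.\ point of that neighborhood. Therefore
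\[
\overline V(\tilde v;\Omega)\le\limsup_{j\to+\infty}\int_\Omega|\nabla(\rho_j*\tilde v)|\,dx\le\lim_{j\to+\infty}\int\rho_j*\chi_\Omega\,d|D\tilde v|=|D\tilde v|(\Omega).
\]
We conclude by letting $\delta\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}(ii)]
In view of~(i), only the lower bound is left. Let $\chi_{E_\alpha}\to\chi_E$ in $L^1_\loc(\R^n)$ as $\alpha\to1^-$, and put $\eps:=1-\alpha\le\frac12$. Lemma~\ref{lem:bessel}(i), with top order~$1$, gives
\[
D^\alpha\chi_{E_\alpha}=D(J_\eps*\chi_{E_\alpha})+N_\eps*\chi_{E_\alpha}.
\]
The last field is curl-free, because $\widehat N_\eps(\xi)$ is parallel to~$\xi$, and it is bounded by $C\eps$. It is thus the gradient of a $C\eps$-Lipschitz function $w_\alpha$ with $w_\alpha(0)=0$.

The function $v_\alpha:=J_\eps*\chi_{E_\alpha}+w_\alpha$ satisfies $Dv_\alpha=D^\alpha\chi_{E_\alpha}$. By~\eqref{eq:Jholder}, it meets the H\"older assumption of Proposition~\ref{prop:approx}. Moreover, $v_\alpha\to\chi_E$ in $L^1_\loc(\R^n)$. Hence
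\[
\overline P(E;\Omega)\le\liminf_{\alpha\to1^-}\overline V(v_\alpha;\Omega)\le\liminf_{\alpha\to1^-}|D^\alpha\chi_{E_\alpha}|(\Omega).\qedhere
\]
\end{proof}

\subsection{When the limit is De Giorgi's perimeter}

\begin{proof}[Proof of Theorem~\ref{thm:sets}(iii)]
We treat the two implications separately.

\smallskip
\textit{Sufficiency}. On every open set, the $\Gamma$-$\liminf$ is at least $P(E;\Omega)$ by~\cite[Theorem~4.13]{CS23}. By~(i), it is enough to prove $\overline P(E;\Omega)\le P(E;\Omega)$ when the latter is finite.

Strict approximation in $BV(\Omega)$ and the density assumption provide $u_k\in C^\infty(\R^n)$ with $u_k\to\chi_E$ in $L^1(\Omega)$ and $\int_\Omega|\nabla u_k|\,dx\to P(E;\Omega)$. Since $|\partial\Omega|=0$, there are smooth cut-off functions $0\le\zeta_k\le1$, equal to $1$ on $\Omega$, such that $\int_{\Omega^c}\zeta_k(1+|u_k|)\,dx\to0$. The functions $\zeta_ku_k+(1-\zeta_k)\,(\rho_k*\chi_E)$ agree with $u_k$ on $\Omega$ and converge to $\chi_E$ in $L^1_\loc(\R^n)$, as required.

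\smallskip
\textit{Necessity}. By~(ii), we have $\overline P(E;\Omega)=P(E;\Omega)$ for all~$E$. By truncation and an affine change of the values, it suffices to approximate $f\in W^{1,1}(\Omega)$ with $0\le f\le1$. We extend $f$ by zero outside~$\Omega$.

Given $N\ge1$, the coarea formula provides $t_i\in(\frac{i-1}N,\frac iN)$ such that
\[
\frac1N\sum_{i=1}^NP(\{f>t_i\};\Omega)\le\int_\Omega|\nabla f|\,dx.
\]
The functions $\frac1N\sum_i\chi_{\{f>t_i\}}$ converge uniformly to~$f$. Convexity and lower semicontinuity give $\overline V(f;\Omega)\le\int_\Omega|\nabla f|\,dx$. So there are $u_k\in C^\infty(\R^n)$ with $u_k\to f$ in $L^1(\Omega)$ and $\int_\Omega|\nabla u_k|\,dx\to\int_\Omega|\nabla f|\,dx$.

Let $\zeta\in C^\infty_c(\Omega)$ with $0\le\zeta\le1$. Since $\int\zeta|\nabla f|\,dx\le\liminf_k\int\zeta|\nabla u_k|\,dx$, we get
\[
\limsup_{k\to+\infty}\|(1-\zeta)(u_k-f)\|_{W^{1,1}(\Omega)}\le2\int_\Omega(1-\zeta)|\nabla f|\,dx.
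\]
The right-hand side can be made arbitrarily small. As $\zeta f+(1-\zeta)u_k$ lies in the closure of $C^\infty(\R^n)$ in $W^{1,1}(\Omega)$, so does~$f$.
\end{proof}

\section{Asymptotic behavior of the fractional $\beta$-variation as $\beta\to\alpha^-$}\label{sec:fun}

\subsection{The $\Gamma$-limit on an arbitrary open set}

\begin{proof}[Proof of~\eqref{eq:fun} and of Theorem~\ref{thm:fun}(i)]
Let $\eps:=\alpha-\beta\le\alpha/2$. By Lemma~\ref{lem:bessel}(i), for every $f\in L^1(\R^n)$, each of the two quantities
\[
|D^\beta f|(\Omega)\qquad\text{and}\qquad|D^\alpha(J_\eps*f)|(\Omega)
\]
is bounded by the other plus $C\eps\|f\|_{L^1}$.

If $f_\beta\to f$ in $L^1(\R^n)$, then $J_\eps*f_\beta\to f$ in $L^1(\R^n)$, and $J_\eps*f_\beta\in\cW$ by~\eqref{eq:Jholder}. Hence
\[
\cV^\alpha(f;\Omega)\le\liminf_{\beta\to\alpha^-}|D^\beta f_\beta|(\Omega).
\]
Conversely, if $u\in\cW$, then the functions given by Lemma~\ref{lem:bessel}(ii) show that the $\Gamma$-$\limsup$ at $u$ is at most $|D^\alpha u|(\Omega)$. The $\Gamma$-$\limsup$ is lower semicontinuous, so it is at most $\cV^\alpha(\,\cdot\,;\Omega)$ on all of $L^1(\R^n)$. This proves~\eqref{eq:fun}.

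Finally, $\cV^\alpha(f;\Omega)\ge|D^\alpha f|(\Omega)$ by lower semicontinuity. If $f\in\cW$, the constant sequence gives equality.
\end{proof}

\subsection{When the limit is De Giorgi's variation}

\begin{proof}[Proof of Theorem~\ref{thm:fun}(ii)]
We have to show that $\cV^1(f;\Omega)\le|Df|(\Omega)$ when the right-hand side is finite. Truncating $f$ and cutting it off at infinity, we may assume that $f$ is bounded and supported in a ball~$B_R$.

Let $|h|<1$. The points $x$ with $[x,x+h]\subset\Omega$ contribute at most $|h|\,|Df|(\Omega)$ to $\|(f\chi_\Omega)(\cdot+h)-f\chi_\Omega\|_{L^1}$. The other points contribute at most
\[
2\|f\|_{L^\infty}\,|\{x\in\Omega\cap B_R:d(x)\le|h|\}|\le C|h|^\eta.
\]
Hence $f\chi_\Omega\in\cW$. In the same way, $\phi\chi_\Omega\in\cW$ for all $\phi\in C^\infty_c(\R^n)$.

Take $\phi_k\in C^\infty_c(\R^n)$ with $\phi_k\to f$ in $L^1(\R^n)$. The functions $f\chi_\Omega+\phi_k-\phi_k\chi_\Omega$ belong to $\cW$, agree with $f$ on~$\Omega$, and converge to $f$ in $L^1(\R^n)$.
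\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fun}(iii)]
Let $Q:=(0,1)\times(-2,2)$ and
\[
p(t):=\sum_{j\ge1}2^{-j}\cos(2^{j^2}\pi t).
\]
Let $\Omega$ be $Q$ minus the graph of~$p$, and let $E$ be the part of $Q$ below the graph. Then $|\partial\Omega|=0$ and $|D\chi_E|(\Omega)=0$.

\smallskip
\textit{Step~1: functions in $\cW$ do not jump across the graph}. Let $u\in\cW$, with exponent~$\eta$, be such that $|Du|(\Omega)<+\infty$. For a.e.\ $t\in(0,1)$, the slice $u(t,\cdot)$ has bounded variation on each side of~$p(t)$. We claim that, for a.e.\ $t$, its two one-sided limits at $p(t)$ agree.

Suppose not. Up to changing the sign of $u$, there are $a\in\R$, $\delta>0$ and a set $A\subset(0,1)$ of positive measure such that, for all $t\in A$,
\[
u(t,\cdot)\ge a+\delta\ \text{ a.e.\ in }(p(t)-\delta,p(t)),
\qquad
u(t,\cdot)\le a\ \text{ a.e.\ in }(p(t),p(t)+\delta).
\]
If $h>0$ is small and $t,t+h\in A$, then the slices at $t$ and $t+h$ differ by at least $\delta$ between the heights $p(t)$ and $p(t+h)$. Therefore
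\begin{equation}\label{eq:graph}
\delta\int_{A\cap(A-h)}|p(t+h)-p(t)|\,dt\le Ch^\eta.
\end{equation}

For $h_j:=2^{-j^2}$, the terms of the series with index larger than $j$ are $h_j$-periodic. Thus
\[
p(t+h_j)-p(t)=-2^{1-j}\cos(2^{j^2}\pi t)+O(4^{-j}).
\]
With $h=h_j$, the left-hand side of~\eqref{eq:graph} is then $2^{1-j}\delta\,(\frac2\pi|A|+o(1))$, while the right-hand side is $C2^{-\eta j^2}$. This is impossible for large~$j$.

\smallskip
\textit{Step~2: conclusion}. By Step~1 and slicing, $|D_2u|(Q)=|D_2u|(\Omega)\le|Du|(\Omega)$ for every $u\in\cW$ with $|Du|(\Omega)<+\infty$. Since $u\mapsto|D_2u|(Q)$ is lower semicontinuous in $L^1$, we obtain $\cV^1(\chi_E;\Omega)\ge|D_2\chi_E|(Q)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF03} R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev spaces}, 2nd ed., Academic Press, Amsterdam, 2003.

\bibitem{ACFS25} S.~Almi, M.~Caponi, M.~Friedrich and F.~Solombrino, \emph{Riesz fractional gradient functionals defined on partitions: nonlocal-to-local variational limits}, arXiv:2510.04881 (2025).

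\bibitem{ADPM11} L.~Ambrosio, G.~De Philippis and L.~Martinazzi, \emph{Gamma-convergence of nonlocal perimeter functionals}, Manuscripta Math. \textbf{134} (2011), 377--403.

\bibitem{AFP00} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, New York, 2000.

\bibitem{BBF99} G.~Bellettini, G.~Bouchitt\'e and I.~Fragal\`a, \emph{BV functions with respect to a measure and relaxation of metric integral functionals}, J. Convex Anal. \textbf{6} (1999), 349--366.

\bibitem{BGR61} R.~M. Blumenthal, R.~K. Getoor and D.~B. Ray, \emph{On the distribution of first hits for the symmetric stable processes}, Trans. Amer. Math. Soc. \textbf{99} (1961), 540--554.

\bibitem{B16} C.~Bucur, \emph{Some observations on the Green function for the ball in the fractional Laplace framework}, Commun. Pure Appl. Anal. \textbf{15} (2016), 657--699.

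\bibitem{CCLPS26} A.~Carbotti, S.~Cito, D.~A. La Manna, A.~Pratelli and G.~Stefani, \emph{On the approximation of finite perimeter sets}, arXiv:2603.18984 (2026).

\bibitem{CS19} G.~E. Comi and G.~Stefani, \emph{A distributional approach to fractional Sobolev spaces and fractional variation: existence of blow-up}, J. Funct. Anal. \textbf{277} (2019), 3373--3435.

\bibitem{CS23} G.~E. Comi and G.~Stefani, \emph{A distributional approach to fractional Sobolev spaces and fractional variation: asymptotics I}, Rev. Mat. Complut. \textbf{36} (2023), 491--569; arXiv:1910.13419.

\bibitem{CS24} G.~E. Comi and G.~Stefani, \emph{On sets with finite distributional fractional perimeter}, in: Anisotropic isoperimetric problems and related topics, Springer INdAM Ser., 127--150; arXiv:2303.10989.

\bibitem{HP70} R.~Harvey and J.~Polking, \emph{Removable singularities of solutions of linear partial differential equations}, Acta Math. \textbf{125} (1970), 39--56.

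\bibitem{KZ16} P.~Koskela and Y.~R.-Y. Zhang, \emph{A density problem for Sobolev spaces on planar domains}, Arch. Ration. Mech. Anal. \textbf{222} (2016), 1--14.

\bibitem{KS22} C.~Kreisbeck and H.~Sch\"onberger, \emph{Quasiconvexity in the fractional calculus of variations: characterization of lower semicontinuity and relaxation}, Nonlinear Anal. \textbf{215} (2022), 112625.

\bibitem{LW26} J.~Li and Z.~Wang, \emph{Bourgain--Brezis--Mironescu formula for BV functions on arbitrary open sets and applications}, arXiv:2609.27163 (2026).

\bibitem{Sch22} H.~Sch\"onberger, \emph{Extending linear growth functionals to functions of bounded fractional variation}, arXiv:2209.13956 (2022).

\bibitem{S25} G.~Stefani, \emph{On blow-ups of sets with finite fractional variation}, arXiv:2511.03854 (2025).

\end{thebibliography}

\end{document}
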